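\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title{The Schwarz--Pick lemma at the boundary\\ of a pseudoconvex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a boundary version of the equality case of the Schwarz--Pick lemma
for holomorphic maps between arbitrary bounded hyperconvex domains in
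$\C^n$. If the source has $C^2$ boundary, it says that a map whose invariant
Jacobian is $1-o(\delta^{n+1})$ along one sequence is biholomorphic. Here
$\delta$ is the distance to the boundary, and the Jacobian is defined by means
of the pluricomplex Green function. The exponent is sharp for every $n$. For
convex domains and for strongly pseudoconvex domains we also prove a metric
version, with the sharp error $o(\delta^2)$.
\end{abstract}

\bigskip

Let $\Delta$ be the unit disk and $\B$ the unit ball of $\C^n$. For bounded
domains $\Omega,\Omega'\subset\C^n$ we write $\Hol(\Omega,\Omega')$ for the
set of holomorphic maps from $\Omega$ to $\Omega'$, and
$\delta(z)=\dist(z,\partial\Omega)$.

The Schwarz lemma has two rigidity parts. Suppose that
$F\in\Hol(\Omega,\Omega)$ fixes a point $z$. If $F'(z)=I$, then $F$ is the
identity (Cartan). If $|\det F'(z)|=1$, then $F$ is an automorphism (Cartan,
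Carath\'eodory). Burns and Krantz \cite{BK} moved the first part to the
boundary of the disk and of strongly pseudoconvex domains. After the work of
many authors (see \cite{Zi}), Lou, Qiao, Wang and Zhong \cite{LQWZ} recently
removed all convexity assumptions:\medskip

$\blacklozenge$ \textit{If $\partial\Omega$ is Dini-smooth at $p$ and
$F\in\Hol(\Omega,\Omega)$ satisfies $F(z)=z+o(|z-p|^3)$ as $z\to p$, then $F$
is the identity.}\medskip

Much less is known about the boundary form of the second part. There is now no
given map with which $F$ can be compared, and $F$ may act between different
domains, so that it cannot be iterated. In the disk the answer is given by the
Schwarzian derivative $S_F$, as Tauraso and Vlacci \cite{TV} and Shoikhet
\cite{Sh} showed:\medskip

$\blacklozenge$ \textit{Let $F\in\Hol(\Delta,\Delta)$ fix the point $1$ and
have three angular derivatives there. Then $F$ is an automorphism if and only
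if $\Re F''(1)=F'(1)(F'(1)-1)$ and $S_F(1)=0$.}\medskip

Bracci, Kraus and Roth \cite{BKR} found an invariant statement which contains
this one:\medskip

$\blacklozenge$ \textit{If $F\in\Hol(\Delta,\Delta)$ and}
\begin{equation}
\frac{(1-|z_j|^2)|F'(z_j)|}{1-|F(z_j)|^2}=1-o\bigl(\delta(z_j)^2\bigr)
\label{disk}
\end{equation}
\textit{for some sequence $z_j\to\partial\Delta$, then $F$ is an
automorphism.}\medskip

They also obtained a version for the Kobayashi metric of smooth strongly convex
domains. It requires an estimate along the whole nontangential approach to a
boundary point, together with a boundedness condition on $F'$. Its proof rests
on the complex geodesics of Lempert \cite{Le}. The interior theorems of Vigu\'e
\cite{Vi}, Graham \cite{Gr} and Zaj\c{e}cka \cite{Za} on isometries at one
point also need convexity or a full family of extremal disks. A general
pseudoconvex domain has no such family.\medskip

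$\diamondsuit$ \textbf{Does the boundary Schwarz--Pick lemma hold on
pseudoconvex domains, and what is the critical order of contact?}\medskip

To state the answer we recall some notions; see \cite{JP,Kl}. We abbreviate
plurisubharmonic to psh. We put $\MA(u)=(dd^cu)^n$, normalized so that
$\MA(\log|x|)$ is the unit mass at $0$.\medskip

$\bullet$ A bounded domain is \textbf{hyperconvex} if it carries a negative
continuous psh function tending to $0$ at the boundary. Every bounded
pseudoconvex domain with Lipschitz boundary is hyperconvex \cite{De}.
\textit{From now on $\Omega$ and $\Omega'$ are bounded hyperconvex domains in
$\C^n$.}\medskip

$\bullet$ The \textbf{Green function} $g_z=g^\Omega_z$ is the largest negative
psh function on $\Omega$ with $g_z(x)\le\log|x-z|+O(1)$. The \textbf{Azukawa
metric} is
\[
A_\Omega(z;v)=\limsup_{\zeta\to0}\frac{\exp g_z(z+\zeta v)}{|\zeta|}.
\]
Both decrease under holomorphic maps. On convex domains $A_\Omega$ is the
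Kobayashi metric.\medskip

Let $\mathcal H$ be the class of psh functions $a$ on $\C^n$ that are finite
and continuous off the origin and satisfy $a(\zeta v)=a(v)+\log|\zeta|$. It
contains $\log A_\Omega(z;\cdot)$; see \cite{Zw}. For $a\in\mathcal H$ the
current $dd^ca$ descends to a current $\omega_a$ on $\mathbb P^{n-1}$, and a
product of $n-1$ such currents is a probability measure. The Monge--Amp\`ere
energy
\begin{equation}
E(a,b)=\sum_{i=0}^{n-1}\int_{\mathbb P^{n-1}}(a-b)\,
\omega_a^i\wedge\omega_b^{n-1-i}
\label{energy}
\end{equation}
satisfies $E(a,b)+E(b,c)=E(a,c)$; see \cite{BB}. Hence $L\mapsto E(a\circ L,a)$
does not depend on $a$ and is a homomorphism from $GL_n(\C)$ to $\mathbb R$. It
vanishes on the commutator subgroup $SL_n(\C)$, and its values on scalar
matrices show that it equals $\log|\det L|$.

\begin{definition}
Put $V_\Omega(z)=\exp E\bigl(\log A_\Omega(z;\cdot),\log|\cdot|\bigr)$. The
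\textbf{invariant Jacobian} and the \textbf{least dilation} of
$F\in\Hol(\Omega,\Omega')$ are
\[
J_F(z)=|\det F'(z)|\,\frac{V_{\Omega'}(F(z))}{V_\Omega(z)},\qquad
\lambda_F(z)=\min_{v\ne0}\frac{A_{\Omega'}(F(z);F'(z)v)}{A_\Omega(z;v)}.
\]
\end{definition}

By Rumely's formula \cite{Ru,BB}, $V_\Omega(z)^{-1/n}$ is a constant multiple
of the transfinite diameter of the indicatrix $\{A_\Omega(z;\cdot)\le1\}$. In
the ball $V_\B(z)=(1-|z|^2)^{-(n+1)/2}$, and in the disk both $J_F$ and
$\lambda_F$ are the quotient in (\ref{disk}). If $F'(z)$ is invertible, then
\begin{equation}
\begin{gathered}
\log J_F(z)=-E(a,b),\quad\text{where}\\
a=\log A_\Omega(z;\cdot)\ \ge\ b=\log A_{\Omega'}(F(z);F'(z)\,\cdot\,).
\end{gathered}
\label{JE}
\end{equation}
So we have the Schwarz--Pick inequality
\[
\lambda_F^n\le J_F\le1,
\]
and $\lambda_F=J_F=1$ for biholomorphic maps.

Fix a closed ball $B_0\subset\Omega$ and put
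\[
m(z)=\min_{B_0}|g_z|.
\]
This positive bounded function takes the place of $\delta(z)$ when the boundary
is irregular. Our main result is the following.

\begin{theorem}
\label{main}
If $F\in\Hol(\Omega,\Omega')$ is not a biholomorphism onto $\Omega'$, then
there is $c>0$ such that
\[
J_F(z)\le1-c\,m(z)^{n+1}\qquad\text{for all }z\in\Omega.
\]
\end{theorem}

\begin{corollary}
\label{cor1}
A map $F\in\Hol(\Omega,\Omega')$ is biholomorphic in each of the following
cases:

(i) $J_F(z)=1$ at one point $z$, for instance if $F'(z)$ is an isometry of the
Azukawa metrics;

(ii) $\partial\Omega$ is of class $C^2$ and, for some sequence
$z_j\to\partial\Omega$,
\begin{equation}
J_F(z_j)=1-o\bigl(\delta(z_j)^{n+1}\bigr);
\label{hyp}
\end{equation}

(iii) a ball $B\subset\Omega$ touches $\partial\Omega$ at $p$, and (\ref{hyp})
holds for some sequence tending to $p$ nontangentially in $B$.
\end{corollary}

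No finite type condition is imposed, and $F$ need not have boundary values. For
self-maps we obtain a boundary Cartan--Carath\'eodory theorem in which no
invariant appears. Recall that a bounded pseudoconvex domain with $C^2$ boundary
carries a negative psh function $\rho$ with $|\rho|$ comparable to
$\delta^\eta$, for some $\eta\in(0,1]$; see \cite{DF}.

\begin{corollary}
\label{cor2}
Let $\Omega$ and $\eta$ be as just described, let $N>1+(n+1)/\eta$, and let
$F\in\Hol(\Omega,\Omega)$. Suppose that for some sequence
$z_j\to\partial\Omega$
\[
F(z_j)=z_j+O\bigl(\delta(z_j)^N\bigr),\qquad
|\det F'(z_j)|\ge1-o\bigl(\delta(z_j)^{n+1}\bigr).
\]
Then $F$ is an automorphism.
\end{corollary}

The Jacobian averages the dilation over all directions. If every direction is
controlled, the exponent drops to $2$ in two large classes of domains. For
convex domains this follows from a continuous version of rigidity, which has the
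same constants as Landau's theorem in the disk.

\begin{theorem}
\label{convex}
Let $\Omega,\Omega'$ be bounded convex domains and $F\in\Hol(\Omega,\Omega')$.

(i) If $t>0$ and $\lambda_F(z)\ge1/\cosh t$, then each point of
$\{g^{\Omega'}_{F(z)}<-2t\}$ has exactly one preimage in $\{g_z<-t\}$. In
particular, $F$ is injective on $\{g_z<-2t\}$.

(ii) If $F$ is not biholomorphic, then $\lambda_F\le1-c\,m^2$ on $\Omega$ for
some $c>0$.
\end{theorem}

The second class is the one considered by Burns and Krantz.

\begin{theorem}
\label{strong}
Let $\Omega,\Omega'$ be bounded strongly pseudoconvex domains with $C^\infty$
boundaries, and let $F\in\Hol(\Omega,\Omega')$. If
\[
\lambda_F(z_j)=1-o\bigl(\delta(z_j)^2\bigr)
\]
for some sequence $z_j\to\partial\Omega$, then $F$ is biholomorphic.
\end{theorem}

The exponents $n+1$ and $2$ are sharp in every dimension: $o$ cannot be replaced
by $O$ in Corollary \ref{cor1} or in Theorem \ref{strong}.

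\begin{example}
\label{ex}
Let $\Omega=\B\cap\{\Re x_1>0\}$, and let $F$ be an automorphism of $\B$ with
first coordinate $(2x_1+1)/(2+x_1)$. Then $F$ maps $\Omega$ into itself but not
onto itself. At the points $z=(1-\delta,0,\dots,0)$ this self-map satisfies
\[
J_F(z)=1-O(\delta^{n+1}),\qquad \lambda_F(z)=1-O(\delta^2).
\]
The same estimates hold for the inclusion $\widetilde\Omega\to\B$, where
$\widetilde\Omega$ is any smooth strongly convex domain with
$\Omega\subset\widetilde\Omega\subsetneq\B$.
\end{example}

\begin{remark}
\rm For $n=1$, Corollary \ref{cor1} contains both automorphism criteria quoted
above. For $n>1$ the hypotheses of Theorem \ref{strong} and of \cite{BKR} are
different. We test all directions along one arbitrary sequence, whereas
\cite{BKR} tests transversal directions along the nontangential approach. The
assertion about isometries in Corollary \ref{cor1}(i) was proved in \cite{Za}
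under the assumption that every point is joined to $z$ by a disk extremal for
the Green function.
\end{remark}

Our proofs replace extremal disks by energy estimates. We spread the unit mass
at the pole of the Green function over a small level set, add a small measure
elsewhere, and compare the resulting potentials in $\Omega$ and $\Omega'$. This
gives two inequalities. The first (Lemma \ref{capacity}) is a quantitative local
form of the principle of Bedford and Taylor \cite{BT88} that an extremal function
is determined by its Robin function. The second (Lemma \ref{littlewood}) is an
analog of Littlewood's inequality for the Nevanlinna counting function.

We use the following known facts. Let $\mathcal E_0$ be the class of bounded psh
functions on $\Omega$ that tend to $0$ at $\partial\Omega$ and have finite
Monge--Amp\`ere mass. Call a positive measure \textbf{admissible} if it has
compact support in $\Omega$ and is dominated by $\MA(u)$ for some bounded psh
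function $u$. Sums of admissible measures are admissible, and so are compactly
supported measures with bounded density.\medskip

$\blacklozenge$ (F1) \cite{De,Kl} \textit{The function $g_z$ is continuous on
$\overline\Omega\setminus\{z\}$, vanishes on $\partial\Omega$, and is maximal
off $z$. For $T>0$, $\MA(\max(g_z,-T))$ is a probability measure on
$\{g_z=-T\}$.} The definition of $g_z$ and gluing also give the following
comparison. Let $u$ be psh on an open set $D\subset\Omega$ with
$z\notin\partial D$. Suppose that $\limsup(u-g_z)\le0$ at $\partial D$, and that
$u\le\log|x-z|+O(1)$ if $z\in D$. Then $u\le g_z$ on $D$.\medskip

$\blacklozenge$ (F2) \cite{Zw} \textit{As $x\to0$,
$g_z(z+x)=\log A_\Omega(z;x)+o(1)$.} (The limit is uniform in the direction,
because (F1) on $\{g_z<-\varepsilon\}$ gives
$g_z(z+Lx)\le g_z(z+x)+\varepsilon$ for linear maps $L$ near the
identity.)\medskip

$\blacklozenge$ (F3) \cite{Ko,Ce} \textit{Every admissible measure $\nu$ equals
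$\MA(U_\nu)$ for a unique $U_\nu\in\mathcal E_0$.}\medskip

$\blacklozenge$ (F4) \textit{Let $\psi\in\mathcal E_0$, and let $u\le0$ be
bounded and psh. If $\MA(\psi)\le\MA(u)$ on $\{\psi<u\}$, then $u\le\psi$.} This
follows from the comparison principle of \cite{BT82}, applied to $\psi$ and
$u+\varepsilon(|x|^2-R^2)$ with $R$ large.\medskip

$\blacklozenge$ (F5) \textit{For $\varphi,\psi\in\mathcal E_0$,}
\[
(n+1)\int|\varphi|\MA(\psi)\le\int|\varphi|\MA(\varphi)+n\int|\psi|\MA(\psi).
\]
This is the H\"older inequality for the energy \cite{Pe}, followed by the
inequality between the geometric and arithmetic means.\medskip

$\blacklozenge$ (F6) \cite{BT82,Bl} \textit{For compact $K\subset\Omega$ let
$h_K$ be the regularized supremum of the negative psh functions that are
$\le-1$ on $K$. Then $h_K\in\mathcal E_0$, $-1\le h_K\le0$, and $h_K=-1$ on the
interior of $K$. The measure $\MA(h_K)$ is carried by $K$, its mass is the
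capacity $\Capa(K)$, and}
\[
\vol(K)+\int_\Omega|h_K|^n\,d\vol\le C_\Omega\Capa(K).
\]

$\blacklozenge$ (F7) \cite{Le,JP} \textit{In a bounded convex domain, complex
geodesics pass through any two points, and through any point in any direction.
Along a geodesic $\varphi$ with $\varphi(0)=z$ one has
$g_z(\varphi(\zeta))=\log|\zeta|$. The Carath\'eodory, Azukawa and Kobayashi
metrics coincide.}\medskip

We begin with two elementary lemmata.

\begin{lemma}
\label{hopf}
(i) For each compact $K\subset\Omega$ there is $c>0$ such that
$g_z\le-c\,m(z)$ on $K$ for all $z$. If $F\in\Hol(\Omega,\Omega')$,
$\det F'\not\equiv0$ and $K'\subset\Omega'$ is compact, then likewise
$g^{\Omega'}_{F(z)}\le-c\,m(z)$ on $K'$.

(ii) For each $R>0$ there is $c>0$ such that $m(z)\ge c\dist(z,\partial B)$
whenever $z$ lies in a ball $B\subset\Omega$ of radius $R$.
\end{lemma}

\textit{Proof.} We have $g_z\le m(z)h_{B_0}$, and $h_{B_0}$ has a negative
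maximum on $K$. Also $g^{\Omega'}_{F(z)}\le-m(z)$ on $F(B_0)$, which contains a
ball, so the same argument applies in $\Omega'$. This proves (i). In the unit
ball
\begin{equation}
-2g^\B_z(x)\ge1-e^{2g_z^\B(x)}
=\frac{(1-|z|^2)(1-|x|^2)}{|1-\langle x,z\rangle|^2}.
\label{ball}
\end{equation}
So $g_z\le g_z^B\le-c\dist(z,\partial B)$ on the ball of radius $R/2$ concentric
with $B$. That ball contains a member of a fixed finite family of closed balls,
and (ii) follows as (i) did. $\blacksquare$

\begin{lemma}
\label{cap}
Let $D$ be a bounded convex domain and $H$ a real affine function that is
positive on $D$. If $z\in D$ and $H(z)=\delta\le t/2$, then
\[
A_{D\cap\{H<t\}}(z;v)\le e^{4\delta^2/t^2}A_D(z;v).
\]
\end{lemma}

\textit{Proof.} Let $\varphi$ be a geodesic of $D$ with $\varphi(0)=z$ in the
direction $v$. The component $U$ of $\{H\circ\varphi<t\}$ that contains $0$ is
simply connected, by the maximum principle. On $\partial U\cap\Delta$ we have
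$H\circ\varphi=t$, so Harnack's inequality gives $-\log|\zeta|\le4\delta/t$
there. Hence the harmonic function $g^U_0(\zeta)-\log|\zeta|$ is at most
$4\delta t^{-2}H\circ\varphi$ on $U$. Its value at $0$ is at most
$4\delta^2/t^2$. Since $\varphi$ maps $U$ into $D\cap\{H<t\}$, the lemma
follows. $\blacksquare$\medskip

For the next two lemmata fix $z\in\Omega$, and write $g=g_z$ and
$a=\log A_\Omega(z;\cdot)$. Let $w:\Omega\to[-\infty,0)$ be a continuous psh
function such that
\[
w(z+x)=b(x)+o(1)\quad\text{as }x\to0,\qquad b\in\mathcal H.
\]
Then $w\le g$ and $b\le a$. We define the \textbf{defect} of $w$ by
\[
\beta(w)=\int_{\mathbb P^{n-1}}(a-b)\,\omega_b^{n-1}.
\]
The main example is $w=g^{\Omega'}_{F(z)}\circ F$, where $F'(z)$ is invertible.
It has the required form by (F2), and (\ref{energy}) and (\ref{JE}) give
\begin{equation}
0\le\beta(w)\le-\log J_F(z).
\label{betaJ}
\end{equation}

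Put $g_T=\max(g,-T)$ and $w_T=\max(w,-T)$. Let $W$ be a small ball about $z$.
For large $T$ the set $S_T=W\cap\{w=-T\}$ is compact. Let $\mu_T$ be the
restriction of $\MA(w_T)$ to $S_T$, divided by its total mass.

\begin{lemma}
\label{basic}
For large $T$, $\mu_T$ is a well-defined probability measure and
$\mu_T\le\MA(w_T)$. Let $\sigma$ be admissible and
$\psi_T=U_{\mu_T+\sigma}$. Then
\begin{equation}
\psi_T\ge\kappa_Tg_T+U_\sigma
\label{lower}
\end{equation}
with numbers $\kappa_T\to1$, and
\begin{equation}
\int|g|\,d\sigma\le(n+1)\beta(w)+n\int|U_\sigma|\,d\sigma
+n\liminf_{T\to\infty}\int(|\psi_T|-T)\,d\mu_T.
\label{key}
\end{equation}
\end{lemma}

\textit{Proof.} The functions $w_T(z+e^{-T}x)+T$ converge to $\max(b,0)$ locally
uniformly on $\C^n$. So their Monge--Amp\`ere measures converge weakly to
$\nu=\MA(\max(b,0))$. This is a probability measure on $\{b=0\}$ which projects
to $\omega_b^{n-1}$. Indeed, for smooth $b$ it is the restriction of
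$d^cb\wedge(dd^cb)^{n-1}$ to $\{b=0\}$, and the general case follows by uniform
approximation.

For $T'>T$ the functions $w_T$ and $w_{T'}$ agree on the open set $\{w>-T\}$,
which contains $\partial W$. They therefore have the same mass on $W$, and
\[
\MA(w_T)(S_T)=\MA(w_{T'})\bigl(W\cap\{w\le-T\}\bigr).
\]
Letting $T'\to\infty$, we see that this number is at least $1$. So $\mu_T$ is
well defined and $\mu_T\le\MA(w_T)$.

After rescaling, the measures $\mu_T$ are carried by a fixed compact subset of
$\C^n\setminus\{0\}$. Any weak limit is a probability measure dominated by
$\nu$, hence equal to $\nu$. On $S_T$ we have $g+T=g-w=a-b+o(1)$, by (F2).
Consequently $-T\le g\le-T+C$ on $S_T$, and
\[
\beta_T:=\int(g_T+T)\,d\mu_T\longrightarrow\beta(w).
\]

By (F4), $\psi_T\ge w_T+U_\sigma\ge-T+U_\sigma$. So (\ref{lower}) holds on $S_T$
with $\kappa_T=T/(T-C)$. Off $S_T$ we have
$\MA(\psi_T)=\sigma\le\MA(\kappa_Tg_T+U_\sigma)$. Thus (F4) gives (\ref{lower})
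everywhere.

Now apply (F5) to $\varphi=g_T$ and $\psi=\psi_T$:
\[
(n+1)\Bigl(T-\beta_T+\int|g_T|\,d\sigma\Bigr)
\le T+n\int|\psi_T|\,d\mu_T+n\int|\psi_T|\,d\sigma.
\]
Estimating the last integral by (\ref{lower}), we get
\[
(n+1-n\kappa_T)\int|g_T|\,d\sigma\le(n+1)\beta_T+n\int|U_\sigma|\,d\sigma
+n\int(|\psi_T|-T)\,d\mu_T.
\]
Let $T\to\infty$. $\blacksquare$

\begin{lemma}
\label{capacity}
Let $s>0$, and let $K\subset\Omega\setminus\{z\}$ be a compact set on which
$g\le-s$ and $w\le g-s$. Then
\[
s^{n+1}\Capa(K)\le(n+1)^{n+2}\beta(w).
\]
\end{lemma}

\textit{Proof.} Put $t=s/(n+1)$ and $\sigma=\MA(th_K)$. This measure is carried
by $K$, its mass is $t^n\Capa(K)$, and $|U_\sigma|\le t<s$. For large $T$,
(\ref{lower}) gives $\psi_T\ge g-s\ge w_T$ on $K$. Off $K$ we have
$\MA(\psi_T)=\mu_T\le\MA(w_T)$. By (F4), $\psi_T\ge w_T\ge-T$ everywhere. So the
last term in (\ref{key}) is at most $0$, and
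\[
(n+1)t^{n+1}\Capa(K)\le(n+1)\beta(w)+nt^{n+1}\Capa(K).\qquad\blacksquare
\]

\begin{lemma}
\label{littlewood}
Let $F\in\Hol(\Omega,\Omega')$ with $F'(z)$ invertible, and put
$g'=g^{\Omega'}_{F(z)}$. Let $K\subset\Omega'\setminus\{F(z)\}$ be compact, and
let $f_1,\dots,f_N$ be holomorphic right inverses of $F$ near $K$ with pairwise
disjoint images. Let $\sigma'$ be a positive measure on $K$ with bounded
density, and $\sigma=\sum_i(f_i)_*\sigma'$. Then
\[
\int\Bigl(\sum_{i=1}^N|g\circ f_i|-|g'|\Bigr)d\sigma'
\le(n+1)\beta(g'\circ F)+n\int|U_\sigma|\,d\sigma
+\int|U'_{\sigma'}|\,d\sigma',
\]
where $U'$ denotes potentials on $\Omega'$.
\end{lemma}

\textit{Proof.} Take $w=g'\circ F$. Choose $W$ so that $F$ is injective on it
and it misses the sets $f_i(K)$. For large $T$, $F$ carries $\mu_T$ to the
probability measure $\mu'_T=\MA(g'_T)$, where $g'_T=\max(g',-T)$. Put
$\psi'_T=U'_{\mu'_T+\sigma'}$.

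The Monge--Amp\`ere operator commutes with biholomorphisms. Applying this on $W$
and near each $f_i(K)$, we find that $\MA(\psi'_T\circ F)\ge\mu_T+\sigma$. By
(F4), $\psi_T\ge\psi'_T\circ F$ and $\psi'_T\ge g'_T+U'_{\sigma'}$. Next, (F5)
on $\Omega'$, with $\varphi=\psi'_T$ and $\psi=g'_T$, reads
\[
(n+1)\int|\psi'_T|\,d\mu'_T\le\int|\psi'_T|\,d\mu'_T
+\int|\psi'_T|\,d\sigma'+nT.
\]
Therefore
\[
n\int(|\psi_T|-T)\,d\mu_T\le n\int(|\psi'_T|-T)\,d\mu'_T
\le\int\bigl(|g'|+|U'_{\sigma'}|\bigr)\,d\sigma'.
\]
Insert this in (\ref{key}). $\blacksquare$\medskip

For $F\in\Hol(\Omega,\Omega')$ we put $\Omega_0=\{\det F'\ne0\}$ and
$X=\Omega'\setminus F(\Omega_0)$. The set $X$ is closed in $\Omega'$. If $F$ is
injective on $\Omega_0$, we denote its inverse by
$G:\Omega'\setminus X\to\Omega_0$. The word \emph{polar} refers to classical
potential theory in $\mathbb R^{2n}$.

\begin{lemma}
\label{remove}
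If $F$ is injective on $\Omega_0$ and $X$ is polar, then $F$ is biholomorphic.
\end{lemma}

\textit{Proof.} A closed polar set is nowhere dense, and it is removable for
bounded harmonic and subharmonic functions. So $G$ extends to a holomorphic map
$\Omega'\to\overline\Omega$. The continuous function $\max(g_z,-1)\circ G$ is
subharmonic off $X$, hence on $\Omega'$. It is negative by the maximum
principle, so $G(\Omega')\subset\Omega$. By continuity, $G\circ F$ and
$F\circ G$ are the identity maps. $\blacksquare$\medskip

We can now prove the theorems. Given a sequence $z_j$, we write
\[
g_j=g_{z_j},\quad g'_j=g^{\Omega'}_{F(z_j)},\quad w_j=g'_j\circ F,\quad
m_j=m(z_j),\quad\delta_j=\delta(z_j).
\]
Constants do not depend on $j$.\bigskip

\textbf{Proof of Theorem \ref{main}.} Suppose that there is no such $c$. Then
$(1-J_F(z_j))/m_j^{n+1}\to0$ for some sequence $z_j$. Since $m$ is bounded,
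$J_F(z_j)\to1$. So $F'(z_j)$ is invertible for large $j$, and by (\ref{betaJ})
\begin{equation}
\beta(w_j)/m_j^{n+1}\longrightarrow0.
\label{small}
\end{equation}
We verify the two hypotheses of Lemma \ref{remove}.\smallskip

\textit{Step 1: $F$ is injective on $\Omega_0$.} Otherwise $F$ has two right
inverses $f_1,f_2$ with disjoint images near a closed ball $B'\subset\Omega'$. By
Lemma \ref{hopf} there is $c>0$ with $g_j\le-2cm_j$ on $f_1(B')\cup f_2(B')$. By
Lemma \ref{capacity}, (F6) and (\ref{small}), the volume of
\[
\{x\in f_1(B'):w_j(x)\le g_j(x)-cm_j\}
\]
tends to $0$. So for large $j$ there is a compact set
$K_j\subset B'\setminus\{F(z_j)\}$, with $\vol(K_j)\ge\frac12\vol(B')$, on which
$|g'_j|\le|g_j\circ f_1|+cm_j$. Hence
\[
|g_j\circ f_1|+|g_j\circ f_2|-|g'_j|\ge cm_j\qquad\text{on }K_j.
\]
Apply Lemma \ref{littlewood} with $\sigma'=t^n\vol|_{K_j}$, where $t>0$. Both
$\sigma$ and $\sigma'$ are at most $t^n$ times fixed admissible measures. By
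(F4), $|U_\sigma|$ and $|U'_{\sigma'}|$ are at most a constant times $t$. We
obtain
\[
cm_jt^n\vol(K_j)\le(n+1)\beta(w_j)+Ct^{n+1}\vol(K_j).
\]
The choice $t=cm_j/(2C)$ contradicts (\ref{small}).\smallskip

\textit{Step 2: $X$ is polar.} Otherwise $X$ contains a nonpolar compact set. Let
$H$ be its classical capacitary potential in $\Omega'$. Then $0<H\le1$, and $H$
is harmonic on $\Omega'\setminus X$. It tends to $0$ at $\partial\Omega'$, since
it is dominated by a multiple of the positive superharmonic function
$-g^{\Omega'}_y$, for any fixed $y$. Fix a closed ball $B\subset\Omega_0$, a
number $c>0$ with $H\circ F\ge2c$ on $B$, and a compact set $K'\subset\Omega'$
containing $\{H>c\}$.

By Lemma \ref{hopf} we can fix $\theta>0$ such that, with $s_j=\theta m_j$, we
have $g'_j\le-3s_j$ on $K'$ and $g_j\le-2s_j$ on $B$. The set
\[
K_j=\{x\in\Omega:-2s_j\le g_j(x)\le-s_j,\ F(x)\in K'\}
\]
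is compact, and $w_j\le g_j-s_j$ on it. By Lemma \ref{capacity} and
(\ref{small}), $\Capa(K_j)\to0$.

Fix $j$ and $\varepsilon>0$. Let $\ell$ be $\log|\det F'|$ minus a constant,
chosen so that $\ell\le0$ on the compact set $\{g_j\le-s_j\}$. On the open set
$O=F(\Omega_0\cap\{g_j<-\frac32s_j\})$ consider the subharmonic function
\[
\Phi=H-c+(h_{K_j}+\varepsilon\ell)\circ G.
\]
Let $y_k\in O$ tend to $\partial O$. After passing to a subsequence, $G(y_k)$
tends to a point $x\in\Omega$. If $x\notin\Omega_0$, then $\Phi(y_k)\to-\infty$.
If $x\in\Omega_0$, then $g_j(x)=-\frac32s_j$, and there are two cases. If
$H(F(x))\le c$, then $\limsup\Phi(y_k)\le0$. If $H(F(x))>c$, then $x$ is
interior to $K_j$, so $h_{K_j}=-1$ near $x$, and again $\limsup\Phi(y_k)\le0$.

Thus $\Phi\le0$ on $O$. Letting $\varepsilon\to0$, we get $h_{K_j}\le-c$ on $B$
for all large $j$. By (F6) this contradicts $\Capa(K_j)\to0$.
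$\blacksquare$\bigskip

Corollary \ref{cor1} follows at once. In case (i) we use $m(z)>0$. In cases (ii)
and (iii), Lemma \ref{hopf}(ii) gives $m_j\ge c\delta_j$.\bigskip

\textbf{Proof of Corollary \ref{cor2}.} Let $j$ be large, $y=F(z_j)$ and
$d=|y-z_j|<\delta_j/4$. We have $g_y(x)\ge\log(|x-y|/\diam\Omega)$. Hence
\[
g_y\ge C\delta_j^{-\eta}\log(1/\delta_j)\,\rho
\]
on the sphere $|x-y|=\delta_j/4$, and by (F1) also outside it. So $g_y\ge-\tau$
on $\{\delta\le d\}$, where
\[
\tau=C'(d/\delta_j)^\eta\log(1/\delta_j)=o(\delta_j^{n+1}).
\]
Translation by $z_j-y$ therefore maps $\{g_y<-\tau\}$ into $\Omega$. By (F1),
$g_j(x+z_j-y)-\tau\le g_y(x)$ on that set. Thus
$A_\Omega(z_j;\cdot)\le e^\tau A_\Omega(y;\cdot)$ and
$V_\Omega(y)\ge e^{-n\tau}V_\Omega(z_j)$. So (\ref{hyp}) holds.
$\blacksquare$\bigskip

\textbf{Proof of Theorem \ref{convex}.} We combine Landau's estimate in the disk
with the degree argument used for interior isometries (cf. \cite{Za}). Put
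$r=e^{-t}$, $\lambda=1/\cosh t=2r/(1+r^2)$ and $g'=g^{\Omega'}_{F(z)}$.

Let $x\in\Omega$ satisfy $0<s:=e^{g_z(x)}\le r$. By (F7) there is a geodesic
$\varphi$ with $\varphi(0)=z$ and $\varphi(s)=x$. There is also
$\pi\in\Hol(\Omega',\Delta)$ such that $h=\pi\circ F\circ\varphi$ satisfies
$h(0)=0$ and $|h'(0)|\ge\lambda$. The Schwarz--Pick lemma for $h(\zeta)/\zeta$
gives
\[
e^{g'(F(x))}\ge|h(s)|\ge s\,\frac{\lambda-s}{1-\lambda s}.
\]
The right side is positive, and it equals $r^2$ when $s=r$. Hence $F$ maps
$\{g_z<-t\}\cap\{g'\circ F<-2t\}$ properly to the connected set $\{g'<-2t\}$.
The only preimage of $F(z)$ under this map is $z$, and $F'(z)$ is invertible. So
the degree is $1$. Since $g'\circ F\le g_z$, this proves (i).

If $(1-\lambda_F(z_j))/m_j^2\to0$, then (i) applies at $z_j$ with
$t_j/m_j\to0$. By Lemma \ref{hopf}, the sets $\{g_j<-2t_j\}$ and
$\{g'_j<-2t_j\}$ eventually contain any given compact subsets of $\Omega$ and
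$\Omega'$. So $F$ is bijective, which proves (ii). $\blacksquare$\bigskip

\textbf{Proof of Theorem \ref{strong}.} For $n=1$ this is Corollary \ref{cor1},
so let $n\ge2$. We may assume that $z_j\to p\in\partial\Omega$. By Lemma
\ref{hopf}, $m_j\ge c\delta_j$. The point of the proof is that only a set of
directions of measure $O(\delta_j^{n-1})$ needs to enter the defect.\smallskip

\textit{Step 1: convex comparison domains} (cf. \cite{BFW}). By the exposing
theorem of \cite{DFW} we may assume, after a biholomorphism defined near
$\overline\Omega$, that $\Omega$ lies in a ball whose boundary meets
$\overline\Omega$ only at $p$. Then $\partial\Omega$ is strongly convex near $p$.
For small $r>0$, the tangent hyperplane at any $q\in\partial\Omega$ with
$|q-p|\le r$ meets $\overline\Omega$ only at $q$. Let $D^+$ be the intersection
of the corresponding open half-spaces with a large ball. This convex domain
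contains the convex hull $D$ of $\Omega$, and it coincides with $\Omega$ near
$p$. It also contains the compact set $\overline D\cap\{|x-p|\ge2r\}$. Finally,
let $D^-\subset\Omega$ be a smooth strongly convex domain that coincides with
$\Omega$ near $p$.

Let $q_j$ be the boundary point nearest to $z_j$, let $\nu_j$ be the inner unit
normal there, and put $N_j(x)=\langle x-q_j,\nu_j\rangle$. For large $j$ we have
$\Re N_j>0$ on $D^+$ and $N_j(z_j)=\delta_j$. Also
$D^+\cap\{\Re N_j<t\}\subset D^-$ for a fixed small $t$. Lemma \ref{cap} gives
\begin{equation}
A_{D^+}\le A_\Omega\le A_{D^-}\le e^{C\delta_j^2}A_{D^+}\qquad\text{at }z_j.
\label{loc}
\end{equation}
Moreover, there is $\varepsilon_0=\varepsilon_0(r)>0$ such that, for large $j$,
\begin{equation}
A_{D^+}(z_j;v)=A_\Omega(z_j;v)\qquad\text{if }
|\langle v,\nu_j\rangle|\le\varepsilon_0|v|.
\label{tang}
\end{equation}
To see this we use Huang's preservation principle \cite{Hu}: a geodesic of $D^-$
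that starts close enough to $p$, in a direction close enough to the complex
tangent space, lies in any prescribed neighborhood of $p$. So the geodesic
$\varphi$ of $D^-$ with $\varphi(0)=z_j$ and direction $v$ has its boundary in
$\partial\Omega\cap\{|x-p|<r\}$. By \cite{Le} it has a dual map. This is a
holomorphic map $\tilde\varphi$, continuous on $\overline\Delta$, such that
$\tilde\varphi(\zeta)/\zeta$ is a positive multiple of the conjugate outer normal
at $\varphi(\zeta)$ for $|\zeta|=1$. Thus
\[
\Re\bigl[(x-\varphi(\zeta))\cdot\tilde\varphi(\zeta)/\zeta\bigr]<0,
\qquad x\in D^+,\ |\zeta|=1.
\]
Taking $x=z_j$ and averaging over the circle gives
$\Re[\varphi'(0)\cdot\tilde\varphi(0)]>0$. Now let $\psi\in\Hol(\Delta,D^+)$ with
$\psi(0)=z_j$ and $\psi'(0)=s\varphi'(0)$, $s>0$. Averaging with the boundary
values of $\psi$ in place of $x$ gives $s\le1$. So
$A_{D^+}(z_j;v)=A_{D^-}(z_j;v)$ by (F7), and (\ref{tang}) follows.\smallskip

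\textit{Step 2: for every closed ball $B\subset\Omega$ and every $\theta>0$,}
\begin{equation}
\vol\{x\in B:w_j(x)\le g_j(x)-\theta\delta_j\}\longrightarrow0.
\label{claim}
\end{equation}
Construct $D^+$ with $4r\le\dist(p,B)$, and put $\chi_j=g^{D^+}_{z_j}$. Given
$x\in B$, let $\varphi$ be a geodesic of $D$ through $z_j$ with $\varphi(0)=x$.
The function $(g^D_{z_j}-\chi_j)\circ\varphi$ extends to a nonnegative
superharmonic function on $\Delta$. Since $x$ is the mean of the radial boundary
values of $\varphi$, these lie in $\overline D\cap\{|\cdot-p|\ge2r\}$ on a set of
normalized length at least $2r/\diam D$. There $\chi_j\le-c\delta_j$, by Lemma
\ref{hopf} for $D^+$. Fatou's lemma gives
\begin{equation}
\chi_j\le g^D_{z_j}-c'\delta_j\le g_j-c'\delta_j\qquad\text{on }B.
\label{dip}
\end{equation}

Consider $\tilde w_j=\max(w_j,\chi_j)$ on $\Omega$. Let $b_j\in\mathcal H$ be
its leading term at $z_j$, and $a_j=\log A_\Omega(z_j;\cdot)$. Then
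\[
0\le a_j-b_j\le-\log\lambda_F(z_j)=o(\delta_j^2).
\]
By (\ref{tang}), $a_j=b_j$ except in the directions $\nu_j+\xi$ with
$\xi\perp\nu_j$ and $|\xi|\le1/\varepsilon_0$. Now $e^{b_j}$ lies between the
metric of the half-space $\{\Re N_j>0\}$ and that of an inner ball of fixed
radius $R$ tangent at $q_j$:
\[
\frac1{4\delta_j^2}\le e^{2b_j(\nu_j+\xi)}\le
\frac{R^2}{\delta_j^2(2R-\delta_j)^2}+\frac{|\xi|^2}{\delta_j(2R-\delta_j)}.
\]
So the psh function $\xi\mapsto b_j(\nu_j+\xi)+\log(2\delta_j)$ is $O(\delta_j)$
for $|\xi|\le2/\varepsilon_0$. By the Chern--Levine--Nirenberg inequality, the
exceptional directions have $\omega_{b_j}^{n-1}$-measure $O(\delta_j^{n-1})$.
Hence $\beta(\tilde w_j)=o(\delta_j^{n+1})$.

On the set in (\ref{claim}) we have $\tilde w_j\le g_j-\min(\theta,c')\delta_j$
by (\ref{dip}), and $g_j\le-c\delta_j$ by Lemma \ref{hopf}. Lemma \ref{capacity}
and (F6) now give (\ref{claim}).\smallskip

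\textit{Step 3: $F(x)\to\partial\Omega'$ as
$x\to q\in\partial\Omega\setminus\{p\}$.} Since
$g_j\ge\log|(N_j-\delta_j)/(N_j+\delta_j)|$, for large $j$ we have
\begin{equation}
|g_j|\le C\delta_j\qquad\text{outside any fixed neighborhood of }p,
\label{far}
\end{equation}
with $C$ depending on the neighborhood. Let $u$ be a continuous local psh peak
function at $q$, with $u(q)=0$. By (\ref{far}) and (F1), $g_j\ge C\delta_ju$ near
$q$. Suppose that $x_k\to q$ and $F(x_k)\to y\in\Omega'$. By Lemma \ref{hopf},
$g'_j\le-2c\delta_j$ on a fixed neighborhood of $y$. For a fixed large $k$, on a
small ball about $x_k$ we then have $w_j\le-2c\delta_j$ and $g_j\ge-c\delta_j$
for all large $j$. This contradicts (\ref{claim}).\smallskip

\textit{Step 4: there is an open ball $B\subset\Omega_0$ such that no point of
$B$ has the same image as another point of $\Omega_0$.} By (\ref{claim}) and
(\ref{far}), $|w_j|\le C\delta_j$ at some point of $B_0$. Lemma \ref{hopf} for
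$\Omega'$ then gives $\dist(F(z_j),\partial\Omega')\le C\delta_j$. We may assume
that $F(z_j)\to p'\in\partial\Omega'$. Apply Step 1 to $\Omega'$ at $p'$, and let
$D'\supset\Omega'$ be the outer convex domain.

By (\ref{loc}) for both domains, the map $F:D^-\to D'$ has least dilation
$1-O(\delta_j^2)$ at $z_j$. By Theorem \ref{convex}(i), it is injective on
$\{g^{D^-}_{z_j}<-C\delta_j\}$. By (\ref{far}) and (F1), $g_j\ge-C\delta_j$ off
$D^-$ and $g_j\ge g^{D^-}_{z_j}-C\delta_j$ on $D^-$. So there is $M$ such that
\begin{equation}
F\text{ is injective on }\{g_j<-M\delta_j\}\text{ for large }j.
\label{inj}
\end{equation}
Apply (\ref{ball}) to the inner balls tangent at $q_j$. It shows that there is a
small ball $B\subset\Omega_0$, near the inner normal at $p$ and close to $p$, on
which $g_j\le-(M+2)\delta_j$ for all large $j$.

If $B$ did not have the stated property, $F$ would have right inverses $f_1,f_2$
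on a ball $B'$, with disjoint images and with $f_1(B')\subset B$. On $B'$ we have
$g'_j\le g_j\circ f_1\le-(M+2)\delta_j$. By (\ref{claim}), for large $j$ some
$y\in B'$ satisfies $g_j(f_2(y))<g'_j(y)+\delta_j<-M\delta_j$. The points
$f_1(y)$ and $f_2(y)$ then contradict (\ref{inj}).\smallskip

\textit{Step 5: conclusion.} The set $P=(\Omega\setminus\Omega_0)\cup\{p\}$ is
pluripolar. By Josefson's theorem (see \cite{Kl}) there is a psh function
$\ell\not\equiv-\infty$ on $\C^n$ with $\ell=-\infty$ on $P$ and $\ell<0$ on
$\overline\Omega$. Suppose that
\[
Z=\{(x_1,x_2)\in\Omega_0\times\Omega_0:x_1\ne x_2,\ F(x_1)=F(x_2)\}
\]
is not empty. It is a closed submanifold of $\Omega_0\times\Omega_0$, and each of
$x_1,x_2$ is a local coordinate on it. Let $z_0$ be the center of the ball $B$
of Step 4. The function $\gamma=g_{z_0}(x_1)$ is negative, continuous and locally
maximal on $Z$. It is bounded, since $x_1\notin B$. For $\varepsilon>0$ put
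\[
u=\varepsilon\bigl(\ell(x_1)+\ell(x_2)+|x_1|^2-R^2\bigr),
\]
with $R$ so large that $u\le-\varepsilon$.

A sequence leaving all compact subsets of $Z$ has a subsequence of one of two
kinds. Either $x_1$ or $x_2$ tends to a point of $P$, and then $u\to-\infty$. Or
$x_1\to\partial\Omega$, and then $\gamma\to0$. Here we use Step 3: if $x_2$ tends
to $\partial\Omega\setminus\{p\}$, then $F(x_1)\to\partial\Omega'$, so
$x_1\to\partial\Omega$. Thus $u<\gamma$ off a compact subset of $Z$.

If $u-\gamma$ were positive somewhere, it would attain its maximum at some point
$(x_1^0,x_2^0)$. Then $u-\varepsilon|x_1-x_1^0|^2$ would be a psh function whose
difference with $\gamma$ has a strict local maximum. This contradicts the
maximality of $\gamma$. So $u\le\gamma$. Letting $\varepsilon\to0$ gives
$\gamma\ge0$ almost everywhere, which is false. Hence $Z$ is empty, and $F$ is
injective on $\Omega_0$.

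By Step 3, as $y$ tends to a point of $X$, the points $G(y)$ can accumulate only
on $P$. So $\ell\circ G$, extended by $-\infty$ on $X$, is psh on $\Omega'$. Thus
$X$ is polar, and Lemma \ref{remove} completes the proof.
$\blacksquare$\bigskip

\textbf{Proof of the estimates in Example \ref{ex}.} Let $\delta<1/2$,
$a=\log A_\Omega(z;\cdot)$ and $b=\log A_\B(z;\cdot)$. Lemma \ref{cap}, with
$H=1-\Re x_1$ and $t=1$, gives $0\le a-b\le4\delta^2$. If $|v_1|\le|v|/4$, the
geodesic $\B\cap(z+\C v)$ lies in $\Omega$, so $a(v)=b(v)$. Writing
$v=(v_1,v')$, we have
\[
e^{2b(v)}=\frac{|v_1|^2}{(1-|z|^2)^2}+\frac{|v'|^2}{1-|z|^2}.
\]
Thus $\omega_b$ is a Fubini--Study form, for which the remaining directions form
a ball of radius $O(\sqrt\delta)$ and measure $O(\delta^{n-1})$. Integration by
parts shows that the term with $i=0$ is the largest in (\ref{energy}). Hence
$E(a,b)=O(\delta^{n+1})$.

Since $F$ preserves the invariants of $\B$, and those of $\Omega$ are no smaller,
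\[
J_F(z)\ge\frac{V_\B(z)}{V_\Omega(z)}=e^{-E(a,b)},\qquad
\lambda_F(z)\ge e^{-4\delta^2}.
\]
The invariants of $\widetilde\Omega$ lie between those of $\B$ and $\Omega$,
which gives the last assertion. $\blacksquare$\bigskip

We close with a case that remains open. Since $\lambda_F^n\le J_F$, the condition
$\lambda_F(z_j)=1-o(\delta(z_j)^{n+1})$ forces $F$ to be biholomorphic whenever
$\partial\Omega$ is of class $C^2$. We have lowered this exponent to $2$ only for
convex and for strongly pseudoconvex domains.\medskip

\textbf{Question.} Does Theorem \ref{strong} hold for all bounded pseudoconvex
domains with smooth boundary?

\end{document}
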